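\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}

\def\<{\langle}
\def\>{\rangle}
\def\d{{\rm d}}
\def\div{\operatorname{div}}
\def\curl{\operatorname{curl}}
\def\B{\mathcal{B}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}

\begin{document}

\title{A Short Proof of Strong Well-posedness for the 2D Boussinesq Equations
with Zero Viscosity and Kraichnan Transport Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Jiao and Luo \cite{JL} proved strong existence and pathwise uniqueness for the
2D Boussinesq equations with zero viscosity, $L^p$ vorticity and Kraichnan noise
of index $0<\alpha<1-1/(p\wedge 2)$. We give a short proof of their theorem for
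all $1<p<\infty$. The anomalous regularity produced by the noise is computed in
closed form, and the temperature gradient is bounded in $L^2_TL^r$, $1<r\le 2$,
independently of the velocity. With these two facts, the solution is the fixed
point of a contraction on the whole time interval. Only linear equations are
approximated, and the noise is never regularized.
\end{abstract}

\section{Introduction}

We consider on $[0,T]\times\R^2$ the Boussinesq system with thermal diffusion
and with a transport noise acting on the vorticity:
\begin{equation}\label{Bouss}
\left\{\aligned
&\partial_t\omega+u\cdot\nabla\omega+\dot W\circ\nabla\omega=\partial_1\theta,\\
&\partial_t\theta+u\cdot\nabla\theta=\Delta\theta,\qquad u=K*\omega.
\endaligned\right.
\end{equation}
The unknowns are the vorticity $\omega$ and the temperature $\theta$, and $K$
denotes the Biot--Savart kernel. The Kraichnan noise, understood in the
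Stratonovich sense, is $W(t,x)=\sum_k\sigma_k(x)W^k_t$. Here the $W^k$ are
independent Brownian motions and the $\sigma_k$ are continuous divergence-free
fields with
\begin{equation}\label{Q}
\sum_k\sigma_k(x)\otimes\sigma_k(y)=Q(x-y),\qquad
\widehat Q(\xi)=\<\xi\>^{-2-2\alpha}\Big(I_2-\frac{\xi\otimes\xi}{|\xi|^2}\Big),
\end{equation}
where $\<\xi\>=(1+|\xi|^2)^{1/2}$; see \cite[Section 2]{CM} for this
representation. We use no other information about the noise.

\subsection{Motivations}

Without noise, \eqref{Bouss} is globally well posed for smooth data \cite{Chae},
and Yudovich's uniqueness theorem for bounded vorticity \cite{Yud} was extended
to it by Danchin and Paicu \cite{DP}. The system contains the 2D Euler equation,
for which Vishik \cite{Vis} showed that uniqueness can fail for $L^p$ vorticity
in the presence of a force.

Transport noise can restore uniqueness, as Flandoli, Gubinelli and Priola
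\cite{FGP} found for linear equations. For the 2D Euler equation, Coghi and
Maurelli \cite{CM} discovered that Kraichnan noise adds a coercive $H^{-\alpha}$
term to the $\dot H^{-1}$ energy balance, and deduced pathwise uniqueness for
unbounded vorticity. Galeati, Grotto and Maurelli \cite{GGM} studied this
anomalous regularity in Fourier variables by means of the Mellin transform. The
uniqueness theory was developed further in \cite{JL-Euler,BGM}, and Bagnara and
Galeati \cite{BG} reached every $\alpha\in(0,1)$ with $\alpha\le1-1/p$ for the
Euler equation. See \cite{GLP,LT} for more recent work on active scalars.

The coupled system \eqref{Bouss} was treated by Jiao and Luo \cite{JL}. They
start from smooth solutions of a nonlinear viscous system with mollified noise.
Their $L^p$ bound on the vorticity is random when $p\neq2$, so the approximations
are compared up to stopping times. The error between two mollified noises is
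controlled only for $p\ge2$, and a second approximation is made for $p<2$. The
temperature gradients must then be shown to converge strongly. The coercivity
itself is imported from \cite[Lemmas 4.3--4.5]{CM} and
\cite[Lemma 3.1]{JL-Euler}. Our aim is to prove the same theorem, coercivity
included, without these steps.

\subsection{Main results}

By \eqref{Q}, $Q(0)=2\kappa I_2$ with $\kappa=\pi/(4\alpha)$. As in \cite{JL},
we interpret \eqref{Bouss} in the It\^o form
\begin{equation}\label{Ito}
\left\{\aligned
&\d\omega+\curl\div(u\otimes u)\,\d t+\sum_k\div(\sigma_k\omega)\,\d W^k
 =(\partial_1\theta+\kappa\Delta\omega)\,\d t,\\
&\partial_t\theta+\div(u\theta)=\Delta\theta,\qquad u=K*\omega.
\endaligned\right.
\end{equation}
Equations are always meant in time-integrated form, as identities between
distributions which hold almost surely for all $t\in[0,T]$.

\begin{thm}[{\cite[Theorem 1.1]{JL}}]\label{main}
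Fix a filtered probability space $(\Omega,\mathcal F,(\mathcal F_t)_t,\P)$ with
the usual conditions, carrying independent $(\mathcal F_t)_t$-Brownian motions
$(W^k)_k$. Suppose that $1<p<\infty$, $0<\alpha<1-\frac1{p\wedge2}$, and
\[
\omega_0\in\dot H^{-1}\cap L^1\cap L^p,\qquad
\theta_0\in\dot H^{-1}\cap L^1\cap L^2.
\]
Then \eqref{Ito} has an adapted solution $(\omega,\theta)$ with these initial
data and with continuous paths in $\dot H^{-1}\times\dot H^{-1}$, such that
almost surely
\begin{equation}\label{path}
\begin{gathered}
\sup_{t\le T}\|\omega_t\|_{L^1\cap L^p}\le\|\omega_0\|_{L^1\cap L^p}
 +\int_0^T\|\nabla\theta_t\|_{L^1\cap L^p}\,\d t<\infty,\\
\sup_{t\le T}\|\theta_t\|_{L^2}^2+\int_0^T\|\nabla\theta_t\|_{L^2}^2\,\d t
 \le2\|\theta_0\|_{L^2}^2,
\end{gathered}
\end{equation}
and
\begin{equation}\label{energy}
\E\sup_{t\le T}\|\omega_t\|_{\dot H^{-1}}^2
+\E\int_0^T\|\omega_t\|_{\dot H^{-\alpha}}^2\,\d t
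\lesssim_{\alpha,T}\|\omega_0\|_{\dot H^{-1}}^2+\|\theta_0\|_{L^2}^2.
\end{equation}
Any two solutions with these properties are indistinguishable.
\end{thm}

\begin{rmk}
The proof also gives the deterministic bound
\[
\sup_{t\le T}\|\omega_t\|_{L^m}\le\|\omega_0\|_{L^m}
+\sqrt{T/(m-1)}\,\|\theta_0\|_{L^m},\qquad 1<m\le p\wedge2.
\]
For uniqueness, \eqref{energy} can be replaced by
$\omega\in L^2(0,T;\dot H^{-\alpha})$ almost surely.
\end{rmk}

\subsection{Main strategy}

The simplification has three sources.

First, the noise enters the kinetic energy balance through a Fourier multiplier.
Its integral representation appears in \cite[Section 3]{GGM} and
\cite[Section 2.3]{BG}. We evaluate the integral: the multiplier is $-D$, where
\begin{equation}\label{D}
D(\xi)=\pi\int_{|\xi|}^\infty\Big(1-\frac{|\xi|^2}{\ell^2}\Big)
\<\ell\>^{-2-2\alpha}\,\ell\,\d\ell .
\end{equation}
This takes one classical angular integral, and the coercivity
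$D\asymp\<\xi\>^{-2\alpha}$ can be read off the formula.

Second, for $1<r\le2$ the dissipation of $\int|\theta|^r$ controls $\nabla\theta$
in $L^2_TL^r$, whatever the divergence-free drift. The argument is the H\"older
inequality familiar from Littlewood--Paley theory \cite[Chapter IV, \S2]{Stein}.
Consequently the vorticity stays in a deterministic ball of $L^r$, known in
advance. A single exponent $r<2$ serves for both $p<2$ and $p\ge2$.

Third, we replace the transporting velocity by a given drift $b$ whose curl lies
in that ball, and solve the resulting linear system. The map $b\mapsto K*\omega$
is a contraction. The temperature does not change when the linear vorticity
equation is approximated, so we never pass to a limit in $\nabla\theta$.

Several other ideas are borrowed, although we prove what we need of them. The
use of anomalous regularity to absorb the nonlinearity is due to \cite{CM}, and
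the removal of a regularization by dominated convergence in frequency follows
\cite{JL-Euler}. From \cite{JL} we take the $\dot H^{-1}$ norm for differences of
temperatures, the Duhamel estimate for $\nabla\theta$, and the bound on the
bracket of the energy martingale. The nonlinear term is estimated in velocity
form, as in \cite{Yud}. For Kraichnan noise this was done in \cite{BG}, where
strong vanishing viscosity limits and a weak--strong uniqueness argument are also
used. Linear equations with this noise and a random drift were studied in
\cite[Section 5]{BGM}.

Apart from textbook analysis and stochastic calculus, we quote only two classical
facts on linear parabolic SPDEs. They are stated in Section \ref{construction}.

\subsection{Structure of paper and notations}

Section \ref{appr} constructs viscous approximations of the linear system and
proves the energy inequality. Section \ref{conv} removes the viscosity and
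compares two drifts. Theorem \ref{main} is deduced in Section \ref{proof}.

We write $\|\cdot\|_m$ for the norm of $L^m(\R^2)$ and $\<\cdot,\cdot\>$ for
duality pairings, and set $C_TX=C([0,T];X)$, $L^m_TX=L^m(0,T;X)$. The Fourier
transform is $\hat f(\xi)=\int e^{-2\pi ix\cdot\xi}f(x)\,\d x$, and
$\|f\|_{H^s}=\|\<\xi\>^s\hat f\|_2$, $\|f\|_{\dot H^s}=\||\xi|^s\hat f\|_2$.
With $x^\perp=(-x_2,x_1)$, we have $\curl=\nabla^\perp\cdot{}$ and
$K*\omega=\nabla^\perp\Delta^{-1}\omega$. Thus
$\|\omega\|_{\dot H^{-1}}=2\pi\|K*\omega\|_2$, the operator $K*\div$ has symbol
$\xi^\perp\otimes\xi/|\xi|^2$, and
\begin{equation}\label{Kdiv}
\<K*\div F,v\>=-\<F,v^\perp\>\qquad\text{if }\div v=0.
\end{equation}
All processes are progressively measurable.

The hypotheses of Theorem \ref{main} are in force from now on; in particular
$\alpha<1/2$. Fix $r$ with $\frac1{1-\alpha}<r<p\wedge2$, and put
\[
r'=\frac r{r-1},\qquad q=2r',\qquad V=H^{1-\alpha},\qquad V'=H^{\alpha-1}.
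\]
Then $\frac1r+\frac2q=1$ and $4<q<2/\alpha$. The Sobolev embedding
$V\subset L^{2/\alpha}$ and interpolation give
\begin{equation}\label{interp}
\|v\|_m^2\le\varepsilon\|v\|_V^2+C_\varepsilon\|v\|_2^2
\qquad(2\le m\le q,\ \varepsilon>0).
\end{equation}
For divergence-free $v\in V$,
\begin{equation}\label{curlV}
\|\curl v\|_{H^{-\alpha}}^2
=4\pi^2\int\big(\<\xi\>^{2-2\alpha}-\<\xi\>^{-2\alpha}\big)|\hat v|^2\,\d\xi
\ge2\|v\|_V^2-2\|v\|_2^2 .
\end{equation}
For divergence-free $b\in L^2$, the Sobolev and Calder\'on--Zygmund inequalities
give $\|b\|_{2r/(2-r)}\lesssim\|\nabla b\|_r\lesssim\|\curl b\|_r$, whence
\begin{equation}\label{mult}
\|b\phi\|_2\lesssim\|\curl b\|_r\|\phi\|_{r'}\lesssim\|\curl b\|_r\|\phi\|_{H^1}.
\end{equation}

\begin{lem}\label{nonlinear}
Let $b,v\in V$ be divergence free, with $\curl b$ and $\omega=\curl v$ in $L^r$.
Then
\begin{equation}\label{Lamb}
\omega v^\perp=\div(v\otimes v)-\tfrac12\nabla|v|^2,\qquad
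\div(v\omega)=\curl\div(v\otimes v),
\end{equation}
and $|\<b\omega,v^\perp\>|\lesssim\|\curl b\|_r\|v\|_q^2$.
\end{lem}

\begin{proof}
The mollifications of $v$ converge in $L^q$ and their curls converge in $L^r$,
so we may assume $v\in\bigcap_sH^s$. The first identity is then a direct
computation, and the second is its curl. Testing the first against $b$ gives
$\<b\omega,v^\perp\>=-\<\nabla b,v\otimes v\>$, and H\"older's inequality
finishes the proof.
\end{proof}

\section{Approximate solutions}\label{appr}

We first solve the viscous equations with a given drift and bound their solutions
in Lebesgue spaces. We then compute the effect of the noise on the kinetic
energy.

\subsection{Construction of approximate solutions}\label{construction}

Let $A_t:H^1\to H^{-1}$ and $(B_k)_k:H^1\to\ell^2(L^2)$ be linear operators,
progressively measurable and bounded uniformly on $\Omega\times[0,T]$, such that
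for some constants $c,C>0$,
\[
2\<A_t\phi,\phi\>+\sum_k\|B_k\phi\|_2^2\le-c\|\phi\|_{H^1}^2+C\|\phi\|_2^2 .
\]
Let $\rho_0\in L^2$ and $f\in L^2(\Omega\times[0,T];L^2)$. We use the following
two facts.
\begin{itemize}
\item[(A)] The equation $\d\rho=(A\rho+f)\,\d t+\sum_kB_k\rho\,\d W^k$ has a
unique solution in $L^2(\Omega;C_TL^2\cap L^2_TH^1)$ starting from $\rho_0$
\cite[Theorem 4.2.4]{LR}.
\item[(B)] If $\beta\in C^2(\R)$, $\beta(0)=\beta'(0)=0$ and $\beta''$ is
bounded, then \cite[Theorem 3.1 and Section 4]{Kry}
\[
\d\!\int\!\beta(\rho)=\Big(\<A\rho+f,\beta'(\rho)\>
+\frac12\sum_k\int\beta''(\rho)|B_k\rho|^2\Big)\d t
+\sum_k\<B_k\rho,\beta'(\rho)\>\,\d W^k .
\]
\end{itemize}

Set
\[
R=\|\omega_0\|_r+\sqrt{T/(r-1)}\,\|\theta_0\|_r .
\]
Our set of drifts $\B$ consists of the processes $b\in L^2(\Omega\times[0,T];V)$
with values in the closed set $\{v\in V:\div v=0,\ \|\curl v\|_r\le R\}$. It is a
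nonempty closed subset of $L^2(\Omega\times[0,T];V)$. The next lemma covers both
the temperature ($j=0$) and the viscous vorticity ($j=1$).

\begin{lem}\label{linear}
Let $b\in\B$, $\nu>0$, $j\in\{0,1\}$, and let $\rho_0,f$ be as above. The
equation
\[
\d\rho+\div(b\rho)\,\d t+j\sum_k\div(\sigma_k\rho)\,\d W^k
=\big((j\kappa+\nu)\Delta\rho+f\big)\,\d t
\]
has a unique solution in $L^2(\Omega;C_TL^2\cap L^2_TH^1)$. Put
$\Lambda_m=\|\rho_0\|_m+\int_0^T\|f_t\|_m\,\d t\in[0,\infty]$. For each $m$ in the
indicated range, almost surely,
\[
\sup_{t\le T}\|\rho_t\|_m\le\Lambda_m\quad(1\le m<\infty),\qquad
\nu(m-1)\int_0^T\|\nabla\rho_t\|_m^2\,\d t\le\Lambda_m^2\quad(1<m\le2).
\]
\end{lem}

\begin{proof}
By \eqref{mult}, $\phi\mapsto\div(b\phi)$ is uniformly bounded from $H^1$ to
$H^{-1}$. For $\beta$ as in (B) and $\phi\in H^1$,
\[
\<\div(b\phi),\beta'(\phi)\>=\<\sigma_k\cdot\nabla\phi,\beta'(\phi)\>=0,\qquad
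\sum_k|\sigma_k\cdot\nabla\phi|^2=2\kappa|\nabla\phi|^2 .
\]
Indeed, the two pairings vanish for $\phi\in C_c^\infty$ by incompressibility,
and they are continuous on $H^1$. Taking $\beta(y)=y^2$, we see that the left-hand
side of the coercivity condition equals $-2\nu\|\nabla\phi\|_2^2$. So (A) applies,
and (B) becomes
\begin{equation}\label{beta}
\int\beta(\rho_t)+\nu\int_0^t\!\!\int\beta''(\rho)|\nabla\rho|^2
=\int\beta(\rho_0)+\int_0^t\!\!\int\beta'(\rho)f .
\end{equation}

Let $m>1$ and choose $\beta=\beta_n$ with
$\beta_n''(y)=\min\{n,m(m-1)|y|^{m-2}\}$, so that $\beta_n(y)\uparrow|y|^m$. We
claim that $|\beta_n'|\le m\beta_n^{1-1/m}$. For $y>0$, write
$\beta_n'=m\gamma^{m-1}$. Then $\beta_n''\le m(m-1)\gamma^{m-2}$. If $m\le2$, this
holds because $\gamma(y)\le y$. If $m>2$, equality holds until $\beta_n''$ reaches
$n$, and afterwards only the right-hand side grows. Hence $\gamma'\le1$, so
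$(\gamma^m)'\le\beta_n'$ and $\gamma^m\le\beta_n$, which is the claim.

Suppose $\Lambda_m<\infty$. By the claim and H\"older's inequality, both sides of
\eqref{beta} are at most
\[
Z_t:=\|\rho_0\|_m^m+m\int_0^t\Big(\int\beta_n(\rho_s)\Big)^{1-1/m}\|f_s\|_m\,\d s .
\]
Thus $Z'\le mZ^{1-1/m}\|f\|_m$, and so $Z_t\le\Lambda_m^m$. By monotone
convergence,
\[
\|\rho_t\|_m^m+\nu m(m-1)\int_0^t\!\!\int_{\{\rho\ne0\}}|\rho|^{m-2}|\nabla\rho|^2
\le\Lambda_m^m .
\]
This proves the first bound for $m>1$. Since $\Lambda_2<\infty$, letting
$m\downarrow1$ and using Fatou's lemma gives it for $m=1$. Finally,
$\nabla\rho=0$ a.e.\ on $\{\rho=0\}$, so for $m\le2$ H\"older's inequality yields
\[
\|\nabla\rho\|_m^2\le\|\rho\|_m^{2-m}\int_{\{\rho\ne0\}}|\rho|^{m-2}|\nabla\rho|^2 .
\]
Integration in time gives the second bound.
\end{proof}

For $b\in\B$, we want to solve the linear system
\begin{equation}\label{frozen}
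\left\{\aligned
&\d\omega+\div(b\omega)\,\d t+\sum_k\div(\sigma_k\omega)\,\d W^k
=(\partial_1\theta+\kappa\Delta\omega)\,\d t,\\
&\partial_t\theta+\div(b\theta)=\Delta\theta
\endaligned\right.
\end{equation}
with data $(\omega_0,\theta_0)$. Lemma \ref{linear} with $j=0$, $\nu=1$, $f=0$
provides $\theta$. For $0<\delta<1$, let $\omega^\delta$ be the solution given by
the lemma with
\[
j=1,\qquad\nu=\delta,\qquad f=\partial_1\theta,\qquad
\rho_0=e^{\sqrt\delta\Delta}\omega_0 .
\]
By the equations and \eqref{mult}, $\theta_t-\theta_0$ and
$\omega_t^\delta-\omega_0^\delta$ are divergences of continuous $L^2$-valued
processes. Hence $\theta,\omega^\delta\in C_T\dot H^{-1}$ almost surely.

\begin{cor}\label{bounds}
For each $m$ in the indicated range, almost surely,
\begin{align}
\sup_{t\le T}\|\theta_t\|_m&\le\|\theta_0\|_m,\qquad
\int_0^T\|\nabla\theta_t\|_m^2\,\d t\le\frac{\|\theta_0\|_m^2}{m-1}
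&&(1<m\le2),\label{theta}\\
\int_0^T\|\nabla\theta_t\|_m\,\d t&\lesssim_{m,T}
\|\theta_0\|_{L^1\cap L^2}\big(1+\|b\|_{L^2_TL^{2m}}\big)
&&(1\le m<\infty),\label{Duhamel}\\
\sup_{t\le T}\|\omega^\delta_t\|_m&\le\|\omega_0\|_m
+\int_0^T\|\nabla\theta_t\|_m\,\d t
&&(1\le m<\infty).\label{omega}
\end{align}
The right-hand side of \eqref{omega} is finite for $m=1$ and at most $R$ for
$m=r$. Moreover, with $C$ depending only on $T$ and the data,
\begin{equation}\label{visc}
\int_0^T\|\delta\nabla\omega^\delta_t\|_2^2\,\d t\le C\sqrt\delta .
\end{equation}
\end{cor}

\begin{proof}
Lemma \ref{linear} gives \eqref{theta} and \eqref{omega}. It also bounds the
left-hand side of \eqref{visc} by
$\delta(\|\omega_0^\delta\|_2+\sqrt T\|\theta_0\|_2)^2$, and
$\|\omega_0^\delta\|_2\lesssim\delta^{-1/4}\|\omega_0\|_1$.

For \eqref{Duhamel}, let $l=2m/(m+1)\in[1,2)$. The heat kernel estimate
$\|\nabla e^{t\Delta}g\|_m\lesssim t^{-1+1/(2m)}\|g\|_l$ is integrable in $t$, so
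Duhamel's formula gives
\[
\|\nabla\theta\|_{L^1_TL^m}
\lesssim_{m,T}\|\theta_0\|_l+\|b\cdot\nabla\theta\|_{L^1_TL^l}
\le\|\theta_0\|_l+\|b\|_{L^2_TL^{2m}}\|\nabla\theta\|_{L^2_TL^2}.
\]
The assertions for $m=1$ and $m=r$ follow from \eqref{Duhamel} and \eqref{theta},
respectively.
\end{proof}

\subsection{Uniform energy estimate}

By \eqref{Q} and Fubini's theorem, every $h\in L^1(\R^2;\mathbb C^2)$ satisfies
\begin{equation}\label{cov}
\sum_k\Big|\int\sigma_k\cdot h\,\d x\Big|^2
=\int\overline{\hat h}\cdot\widehat Q\,\hat h\,\d\eta
\le\|h\|_{H^{-1-\alpha}}^2\lesssim_\alpha\|h\|_1^2 .
\end{equation}
For $\omega\in L^1$ and $h(x)=\omega(x)e^{-2\pi ix\cdot\zeta}\zeta/|\zeta|$, this
identity reads
\begin{equation}\label{a}
\sum_k\Big|\frac\zeta{|\zeta|}\cdot\widehat{\sigma_k\omega}(\zeta)\Big|^2
=\int a(\xi,\zeta)|\hat\omega(\xi)|^2\,\d\xi,\qquad
a(\xi,\zeta):=\frac{\zeta\cdot\widehat Q(\xi-\zeta)\zeta}{|\zeta|^2}.
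\end{equation}
Fix a smooth radial function $\varphi:\R^2\to[0,1]$, supported in the unit ball,
with $\varphi(0)=1$. For $N\ge1$, put $\chi_N=\varphi(\cdot/N)^2$ and
\[
D_N(\xi)=2\kappa\chi_N(\xi)-\int a(\xi,\zeta)\chi_N(\zeta)\,\d\zeta .
\]
The following lemma is the source of the anomalous regularity.

\begin{lem}\label{symbol}
We have $|D_N(\xi)|\lesssim_\alpha\<\xi\>^{-2\alpha}$ uniformly in $N$. As
$N\to\infty$, $D_N$ converges pointwise to the function $D$ in \eqref{D}, and
$D(\xi)\ge\<\xi\>^{-2\alpha}$.
\end{lem}

\begin{proof}
Let $\eta=\xi-\zeta$ have length $\ell$ and make an angle $\psi$ with $\xi$. Since
$\widehat Q(\eta)\eta=0$,
\[
a(\xi,\zeta)=\<\ell\>^{-2-2\alpha}
\frac{|\xi|^2\sin^2\psi}{|\xi|^2-2|\xi|\ell\cos\psi+\ell^2}.
\]
For $0\le y<1$, the expansion
$\frac{\sin\psi}{1-2y\cos\psi+y^2}=\sum_{n\ge1}y^{n-1}\sin n\psi$ shows that
\[
\int_0^{2\pi}\frac{\sin^2\psi\,\d\psi}{1-2y\cos\psi+y^2}=\pi,
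\quad\text{so}\quad
\int a(\xi,\zeta)\,\d\zeta
=\pi\int_0^\infty\min\Big\{1,\frac{|\xi|^2}{\ell^2}\Big\}
\<\ell\>^{-2-2\alpha}\ell\,\d\ell .
\]
Also $\pi\int_y^\infty\<\ell\>^{-2-2\alpha}\ell\,\d\ell=2\kappa\<y\>^{-2\alpha}$
for all $y\ge0$. Taking $y=0$ gives $D(\xi)=2\kappa-\int a(\xi,\zeta)\,\d\zeta$.
Taking $y=|\xi|$ and $y=2|\xi|$, and using $\alpha<1/2$, we get
\[
2\kappa\<\xi\>^{-2\alpha}\ge D(\xi)\ge\tfrac32\kappa\<2\xi\>^{-2\alpha}
\ge\tfrac{3\pi}8\<\xi\>^{-2\alpha}\ge\<\xi\>^{-2\alpha}.
\]

It remains to estimate
\[
D_N(\xi)-\chi_N(\xi)D(\xi)
=\int a(\xi,\zeta)\big(\chi_N(\xi)-\chi_N(\zeta)\big)\,\d\zeta .
\]
As $0\le a\le|\eta|^{-2-2\alpha}$ and $2\alpha<1$, its modulus is at most
$C\int|\eta|^{-2-2\alpha}\min\{1,|\eta|/N\}\,\d\eta\lesssim_\alpha N^{-2\alpha}$.
If $|\xi|\ge2N$, only $|\eta|\ge|\xi|/2$ contributes, and the modulus is
$\lesssim_\alpha|\xi|^{-2\alpha}$. Hence
$|D_N-\chi_ND|\lesssim_\alpha(N+|\xi|)^{-2\alpha}$, which proves the lemma.
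\end{proof}

Call a process $\omega$ \emph{admissible} if, almost surely,
$\omega\in L^\infty_T(L^1\cap L^r)$ and $K*\omega\in C_TL^2\cap L^2_TV$. Each
$\omega^\delta$ is admissible, and so is the vorticity of any solution as in
Theorem \ref{main}.

\begin{prop}\label{key}
Let $\omega$ be admissible, $u=K*\omega$, and suppose that
\begin{equation}\label{general}
\d\omega+\div F\,\d t+\sum_k\div(\sigma_k\omega)\,\d W^k=\kappa\Delta\omega\,\d t
\end{equation}
with $F\in L^2_TV'$ almost surely. Then there is a continuous local martingale
$M$, with $M_0=0$, such that
\begin{equation}\label{key-ineq}
\d\|u\|_2^2+\|\omega\|_{H^{-\alpha}}^2\,\d t\le2\<F,u^\perp\>\,\d t+\d M,\qquad
\d[M]\lesssim_\alpha\|u\|_2^2\|u\|_V^2\,\d t .
\end{equation}
\end{prop}

\begin{proof}
The increments of $\omega$ are those of $\div X$, where
$\d X=(\kappa\nabla\omega-F)\,\d t-\sum_k\sigma_k\omega\,\d W^k$. This is an It\^o
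process in $H^{-2}$, because
$\sum_k|\widehat{\sigma_k\omega}|^2\lesssim_\alpha\|\omega\|_1^2$ by \eqref{cov}.
Let $S_N$ be the multiplier with symbol $\varphi(\cdot/N)$. The operator
$S_NK*\div$ is bounded from $H^{-2}$ to $L^2$, so $S_Nu$ is an It\^o process in
$L^2$. By It\^o's formula, \eqref{Kdiv} and \eqref{a},
\[
\d\|S_Nu\|_2^2+\Big(\int D_N|\hat\omega|^2\,\d\xi\Big)\d t
=2\<F,S_N^2u^\perp\>\,\d t+2\sum_k\<\sigma_k,\omega S_N^2u^\perp\>\,\d W^k .
\]
The first term of $D_N$ comes from $\kappa\Delta\omega$, and the second is the
It\^o correction.

Let $N\to\infty$. Almost surely $\omega\in L^2_TH^{-\alpha}$, so Lemma
\ref{symbol} and dominated convergence apply to the term with $D_N$. Almost surely
$S_N^2u\to u$ in $L^2_TV$, which handles the term with $F$. Since
$V\subset L^{r'}$, we also have $\omega S_N^2u^\perp\to\omega u^\perp$ in
$L^2_TL^1$. By \eqref{cov}, the stochastic integrals therefore converge in
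probability to $M=2\sum_k\int_0^\cdot\<\sigma_k,\omega u^\perp\>\,\d W^k$. The
limiting identity and $D\ge\<\xi\>^{-2\alpha}$ give the first inequality.

For the second, use \eqref{cov}, \eqref{Lamb} and the embedding
$L^{2/(1+\alpha)}\subset H^{-\alpha}$:
\[
\sum_k\<\sigma_k,\omega u^\perp\>^2\le\|\omega u^\perp\|_{H^{-1-\alpha}}^2
\lesssim\|u\otimes u\|_{H^{-\alpha}}^2
\lesssim_\alpha\|u\|_2^2\|u\|_{2/\alpha}^2
\lesssim_\alpha\|u\|_2^2\|u\|_V^2 .\qedhere
\]
\end{proof}

\begin{cor}\label{moment}
Suppose in addition that $u_0$ is deterministic and that
$2\<F,u^\perp\>\le\|u\|_V^2+L\|u\|_2^2+h$ for a constant $L\ge0$ and a process
$h\ge0$. Then
\[
\E\sup_{t\le T}\|u_t\|_2^2+\E\int_0^T\|u_t\|_V^2\,\d t
\lesssim_{\alpha,L,T}\|u_0\|_2^2+\E\int_0^Th_t\,\d t .
\]
\end{cor}

\begin{proof}
With $\mu=L+2$, \eqref{key-ineq} and \eqref{curlV} give
\[
e^{-\mu t}\|u_t\|_2^2+\int_0^te^{-\mu s}\|u_s\|_V^2\,\d s
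\le\|u_0\|_2^2+\int_0^th_s\,\d s+\int_0^te^{-\mu s}\,\d M_s .
\]
Let $\tau\le T$ be a stopping time up to which the left-hand side is bounded.
Taking expectations at $\tau$ bounds $\E\int_0^\tau\|u\|_V^2\,\d t$ as required.
By the Burkholder--Davis--Gundy and Young inequalities,
\[
\E\sup_{t\le\tau}\Big|\int_0^te^{-\mu s}\,\d M_s\Big|
\le\tfrac12e^{-\mu T}\,\E\sup_{t\le\tau}\|u_t\|_2^2
+C_{\alpha,L,T}\,\E\int_0^\tau\|u_t\|_V^2\,\d t .
\]
This bounds $\E\sup_{t\le\tau}\|u_t\|_2^2$ as well. Now let $\tau\uparrow T$ along
a localizing sequence.
\end{proof}

\section{Convergence and stability in $C_T\dot H^{-1}$}\label{conv}

By \eqref{visc}, the viscous term is a small forcing in \eqref{general}. This is
enough to remove it.

\begin{prop}\label{limit}
Let $b\in\B$. As $\delta\to0$, the velocities $u^\delta=K*\omega^\delta$ converge
in $L^2(\Omega;C_TL^2\cap L^2_TV)$ to a process $u=:\Phi(b)\in\B$. Its curl
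$\omega$ is admissible and obeys the bound \eqref{omega}, and $(\omega,\theta)$
solves \eqref{frozen}.
\end{prop}

\begin{proof}
The difference $\bar\omega=\omega^\delta-\omega^{\delta'}$ solves \eqref{general}
with $F=b\bar\omega-g\in L^2_TL^2$, where
$g=\delta\nabla\omega^\delta-\delta'\nabla\omega^{\delta'}$. For
$v=K*\bar\omega$, Lemma \ref{nonlinear} and \eqref{interp} give
\[
2\<F,v^\perp\>\le CR\|v\|_q^2+\|v\|_2^2+\|g\|_2^2
\le\|v\|_V^2+L\|v\|_2^2+\|g\|_2^2,
\]
with $L$ independent of $\delta,\delta'$. Since $u_0^\delta\to K*\omega_0$ in
$L^2$, Corollary \ref{moment} and \eqref{visc} show that $(u^\delta)$ is Cauchy.

Along a sequence $\delta\to0$, almost surely $\omega^\delta\to\omega$ in
$C_T\dot H^{-1}$. As $\|\omega_t^\delta\|_r\le R$, it follows that
$\omega_t^\delta\rightharpoonup\omega_t$ in $L^r$ for every $t$. The right-hand
side of \eqref{omega} does not depend on $\delta$, so $\omega$ obeys the same
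bound by lower semicontinuity. In particular $\omega$ is admissible and $u\in\B$.

Test the equation of $\omega^\delta$ against $\phi\in C_c^\infty$. Since
$b\cdot\nabla\phi\in L^2_TL^{r'}$, the time integrals converge by dominated
convergence. The stochastic integrals converge because, by \eqref{cov},
\[
\sum_k\<\sigma_k,(\omega^\delta-\omega)\nabla\phi\>^2
\le\|(\omega^\delta-\omega)\nabla\phi\|_{H^{-1}}^2
\lesssim_\phi\|u^\delta-u\|_2^2 .\qedhere
\]
\end{proof}

The next estimate yields both the contraction property and uniqueness.

\begin{prop}\label{stability}
There is a constant $\lambda>0$, depending only on $\alpha,r,R$ and
$\|\theta_0\|_2$, with the following property. Let $b\in\B$ and let
$(\omega,\theta)$ be given by Proposition \ref{limit}. Assume that either
\begin{itemize}
\item[\rm(i)] $(\tilde\omega,\tilde\theta)$ is obtained in the same way from
$\tilde b\in\B$; or
\item[\rm(ii)] $b=\Phi(b)$, the pair $(\tilde\omega,\tilde\theta)$ is a solution
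as in Theorem \ref{main}, and $\tilde b=K*\tilde\omega$.
\end{itemize}
Put $v=K*(\omega-\tilde\omega)$, $w=K*(\theta-\tilde\theta)$ and $z=(v,w)$. Then
\begin{equation}\label{stab}
e^{-\lambda t}\|z_t\|_2^2+\int_0^te^{-\lambda s}\|z_s\|_V^2\,\d s
\le\frac14\int_0^te^{-\lambda s}\|b_s-\tilde b_s\|_V^2\,\d s+\widetilde M_t
\end{equation}
for a continuous local martingale $\widetilde M$ with $\widetilde M_0=0$.
\end{prop}

\begin{proof}
Write $\bar b=b-\tilde b$, $\bar\omega=\omega-\tilde\omega$ and
$\bar\theta=\theta-\tilde\theta$. In both cases $\tilde\omega$ is admissible,
$\|\tilde\theta_t\|_2^2\le2\|\theta_0\|_2^2$, and $(\tilde\omega,\tilde\theta)$
solves \eqref{frozen} with drift $\tilde b$. In case (ii) the last assertion uses
\eqref{Lamb}.

\textbf{Step 1: The two energy balances.}
The process $\bar\omega$ solves \eqref{general} with
$F=b\bar\omega+\bar b\tilde\omega-(\bar\theta,0)$. The first two terms belong to
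$L^2_TL^{q/(q-1)}\subset L^2_TV'$ by H\"older's inequality, so Proposition
\ref{key} applies. Next,
\[
\partial_t\bar\theta+\div\big(b\bar\theta+\bar b\tilde\theta-\nabla\bar\theta\big)=0,
\]
and the field in parentheses belongs almost surely to $L^2_TL^2$ by \eqref{mult}.
Thus $w$ is absolutely continuous in $L^2$, and \eqref{Kdiv} gives
\[
\frac{\d}{\d t}\|w\|_2^2+2\|\bar\theta\|_2^2
=2\<b\bar\theta+\bar b\tilde\theta,w^\perp\>.
\]
Adding the two balances, we find
\begin{equation}\label{sum}
\d\|z\|_2^2+\big(\|\bar\omega\|_{H^{-\alpha}}^2+2\|\bar\theta\|_2^2\big)\d t
\le(J_1+J_2+J_3+J_4)\,\d t+\d M,
\end{equation}
where
\[
J_1=2\<b\bar\omega,v^\perp\>,\quad
J_2=2\<\bar\theta,b\cdot w^\perp+v_2\>,\quad
J_3=2\<\bar b\tilde\theta,w^\perp\>,\quad
J_4=2\<\bar b\tilde\omega,v^\perp\>.
\]

\textbf{Step 2: Estimates of $J_1,\dots,J_4$.}
Below, $C$ depends only on $\alpha,r,R$ and $\|\theta_0\|_2$. Lemma
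\ref{nonlinear}, \eqref{mult} and H\"older's inequality give
\begin{align*}
J_1&\le C\|v\|_q^2,\\
J_2&\le C\|\bar\theta\|_2\big(\|w\|_{r'}+\|v\|_2\big)
\le\|\bar\theta\|_2^2+C\|w\|_{r'}^2+C\|v\|_2^2,\\
J_3&\le2\|\tilde\theta\|_2\|\bar b\|_4\|w\|_4
\le\tfrac18\|\bar b\|_V^2+C\|w\|_4^2 .
\end{align*}
In case (i) we have $\|\tilde\omega\|_r\le R$, so
\[
J_4\le2R\|\bar b\|_q\|v\|_q\le\tfrac18\|\bar b\|_V^2+C\|v\|_q^2 .
\]
In case (ii) we have $\bar b=v$, so $J_4=0$.

\textbf{Step 3: Conclusion.}
By \eqref{curlV},
$\|\bar\omega\|_{H^{-\alpha}}^2+\|\bar\theta\|_2^2\ge2\|z\|_V^2-2\|z\|_2^2$. The
exponents $2,4,r',q$ lie in $[2,q]$. Hence \eqref{sum} and \eqref{interp} yield,
for $\lambda$ large enough,
\[
\d\|z\|_2^2+\|z\|_V^2\,\d t
\le\big(\lambda\|z\|_2^2+\tfrac14\|\bar b\|_V^2\big)\d t+\d M .
\]
Multiply by $e^{-\lambda t}$ and integrate, recalling that $z_0=0$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

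\begin{proof}[Proof of Theorem \ref{main}]
\textbf{Existence.}
The set $\B$ is complete for the distance
\[
\operatorname{dist}(b,\tilde b)
=\Big(\E\int_0^Te^{-\lambda t}\|b_t-\tilde b_t\|_V^2\,\d t\Big)^{1/2},
\]
and $\Phi$ maps $\B$ into itself by Proposition \ref{limit}. In case (i) of
Proposition \ref{stability}, localize $\widetilde M$ and take expectations in
\eqref{stab}. This gives
$\operatorname{dist}(\Phi(b),\Phi(\tilde b))\le\frac12\operatorname{dist}(b,\tilde b)$,
so $\Phi$ has a fixed point $b$. The corresponding pair $(\omega,\theta)$ is
adapted, is continuous in $\dot H^{-1}\times\dot H^{-1}$, and solves
\eqref{frozen} with $b=u=K*\omega$. By \eqref{Lamb}, it solves \eqref{Ito}.

\textbf{The pathwise bounds.}
The second line of \eqref{path} follows from \eqref{theta} with $m=2$. The
inequality for $\omega$ follows from \eqref{omega} with $m=1$ and $m=p$. It remains
to see that $\nabla\theta\in L^1_TL^m$ for these two exponents. For $m=1$ this is
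\eqref{Duhamel}, and for $m=p\le2$ it follows from \eqref{theta}. If $p>2$, then
$\omega_0\in L^2$, so $\omega\in L^\infty_TL^2$ by \eqref{omega} and \eqref{theta}.
Hence $u\in L^\infty_TH^1\subset L^2_TL^{2p}$, and \eqref{Duhamel} applies with
$m=p$.

\textbf{The energy bound.}
The vorticity solves \eqref{general} with $F=u\omega-(\theta,0)$. As
$u\cdot u^\perp=0$,
\[
2\<F,u^\perp\>=2\<\theta,u_2\>\le\|u\|_2^2+\|\theta_0\|_2^2 .
\]
Since $\|\omega\|_{\dot H^{-\alpha}}\le2\pi\|u\|_V$, Corollary \ref{moment} with
$L=1$ and $h=\|\theta_0\|_2^2$ gives \eqref{energy}, with a constant depending
only on $\alpha$ and $T$.

\textbf{Pathwise uniqueness.}
Let $(\tilde\omega,\tilde\theta)$ be any solution with the stated properties, and
apply case (ii) of Proposition \ref{stability}. Here $b-\tilde b=v$, so
\eqref{stab} implies $e^{-\lambda t}\|z_t\|_2^2\le\widetilde M_t$. A nonnegative
continuous local martingale starting from zero vanishes identically. Therefore
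$z=0$, and $(\tilde\omega,\tilde\theta)$ is indistinguishable from
$(\omega,\theta)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BG} M. Bagnara, L. Galeati, Refined uniqueness results for 2D Euler and
gSQG with rough Kraichnan noise. arXiv:2601.05982.

\bibitem{BGM} M. Bagnara, L. Galeati, M. Maurelli, Regularization by rough
Kraichnan noise for the generalised SQG equations. arXiv:2405.12181.

\bibitem{Chae} D. Chae, Global regularity for the 2D Boussinesq equations with
partial viscosity terms. \emph{Adv. Math.} \textbf{203} (2006), 497--513.

\bibitem{CM} M. Coghi, M. Maurelli, Existence and uniqueness by Kraichnan noise
for 2D Euler equations with unbounded vorticity. arXiv:2308.03216.

\bibitem{DP} R. Danchin, M. Paicu, Global well-posedness issues for the inviscid
Boussinesq system with Yudovich's type data. \emph{Comm. Math. Phys.}
\textbf{290} (2009), 1--14.

\bibitem{FGP} F. Flandoli, M. Gubinelli, E. Priola, Well-posedness of the
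transport equation by stochastic perturbation. \emph{Invent. Math.}
\textbf{180} (2010), 1--53.

\bibitem{GGM} L. Galeati, F. Grotto, M. Maurelli, Anomalous regularization in
Kraichnan's passive scalar model. arXiv:2407.16668.

\bibitem{GLP} L. Galeati, E. Luongo, U. Pappalettera, Anomalous properties of 2D
active scalars perturbed by rough transport noise. arXiv:2609.25897.

\bibitem{JL-Euler} S. Jiao, D. Luo, On the pathwise uniqueness of stochastic 2D
Euler equations with Kraichnan noise and $L^p$-data. \emph{J. Math. Fluid Mech.}
\textbf{27} (2025).

\bibitem{JL} S. Jiao, D. Luo, Strong uniqueness by Kraichnan transport noise for
the 2D Boussinesq equations with zero viscosity. arXiv:2504.19153.

\bibitem{Kry} N. V. Krylov, A relatively short proof of It\^o's formula for SPDEs
and its applications. \emph{Stoch. Partial Differ. Equ. Anal. Comput.}
\textbf{1} (2013), 152--174; arXiv:1208.3709, whose numbering we follow.

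\bibitem{LR} W. Liu, M. R\"ockner, \emph{Stochastic Partial Differential
Equations: An Introduction}. Universitext, Springer, 2015.

\bibitem{LT} D. Luo, B. Tang, Anomalous regularity and scaling limit by rough
transport noise for stochastic 2D fluid models on the torus. arXiv:2611.12003.

\bibitem{Stein} E. M. Stein, \emph{Singular Integrals and Differentiability
Properties of Functions}. Princeton University Press, 1970.

\bibitem{Vis} M. Vishik, Instability and non-uniqueness in the Cauchy problem for
the Euler equations of an ideal incompressible fluid, Parts I and II.
arXiv:1805.09426, arXiv:1805.09440.

\bibitem{Yud} V. I. Yudovich, Non-stationary flows of an ideal incompressible
fluid. \emph{Zh. Vychisl. Mat. Mat. Fiz.} \textbf{3} (1963), 1032--1066.

\end{thebibliography}

\end{document}
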